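\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\cub}{\overline{\square}}
\newcommand{\Mssup}{M_{\mathrm{ssup}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hocof}{hocof}
\DeclareMathOperator{\dlog}{dlog}

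\begin{document}
\title[Cycle classes with modulus]{The cycle class map for zero-cycles with
modulus, via the Steinberg relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be an effective Cartier divisor on a smooth quasi-projective variety
$\Xb$ of dimension $d$. We give a short proof of Binda's theorem that the
fundamental classes of points define a map from the higher Chow group with
modulus $\CH^{d+n}(\Xb|D,n)_\Q$ to the weight $d+n$ part of $K_n(\Xb;D)_\Q$,
extending the map of Bloch and Levine. The proof applies to every $D$, and to
both the strong sup and the sum modulus condition. In characteristic zero it
also gives a map with integral coefficients.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection{}
For a smooth variety $X$ over a field, Bloch's higher Chow groups \cite{Bl}
compute the Adams eigenspaces of $K_*(X)_\Q$. In Levine's treatment \cite{Le1}
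the comparison is made by a cycle class. A suitable cycle on
$X\times\square^n$ has a class in $K_0$ relative to the faces of the box, and
homotopy invariance identifies that group with $K_n(X)$. The higher Chow groups
with modulus of Binda and Saito \cite{BS} are meant to play the same role for
the relative $K$-groups $K_n(\Xb;D)$ of a divisor $D$ on a smooth variety
$\Xb$. Since relative $K$-theory is not homotopy invariant, Levine's argument
does not carry over.

\subsection{}
For zero-cycles on $\Xb\times\square^n$, with $n$ arbitrary and $D$
non-reduced, we know of two constructions. (See \cite{Kr,BK} for $n=0$, and
\cite{KP} for smooth $D$.)

Binda \cite{Bi} defines the fundamental class of a point by means of the
projective bundle formula. He shows that it respects the relations rationally,
provided that $D_{\rm red}$ has strict normal crossings and that the relations
satisfy the strong sup modulus condition $\Mssup$. His proof lifts classes of
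$1$-cycles, one face at a time, to an iterated fiber and cofiber of $K$-theory
spectra. It uses vanishing results for Adams weights and a computation in
complete local rings of $\Xb\times(\mathbb P^1)^{n+1}$.

Gupta and Krishna \cite{GK} send a point to the push-forward of the symbol of
its coordinates. For any $D$, and for the usual sum condition $M_\Sigma$, they
obtain an integral map after multiplying the modulus by $n+1$, and a rational
map with the modulus unchanged \cite[Theorems 1.1 and 1.2]{GK}. Their argument
uses preparatory results on the Milnor $K$-theory of semi-local rings. It
treats a special class of curves first, and reduces to that class by a
projection formula proved on the double of a scheme along a divisor. The weight
of the image is not part of their theorems, and the comparison with the
fundamental class is only sketched.

\subsection{}
We give a direct proof of the following statement. Binda's theorem
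\cite[Theorem 1]{Bi} is the case where $M=\Mssup$ and $D_{\rm red}$ has strict
normal crossings.

\begin{thmintro}[see Theorem \ref{thm:main}]\label{thm:intro}
Let $D$ be an effective Cartier divisor on a smooth quasi-projective variety
$\Xb$ of dimension $d$ over a field $k$. For $n\ge0$ and
$M\in\{\Mssup,M_\Sigma\}$, the fundamental class induces a homomorphism
\[
\cyc\colon \CH^{d+n}(\Xb|D,n)_{M,\Q}\longrightarrow K_n(\Xb;D)^{(d+n)}.
\]
For $D=\emptyset$ it is the cycle class map of Bloch and Levine.
\end{thmintro}

The proof rests on two observations, both about supports. First, a point has a
class with support over a single point of $\Xb\setminus D$. With such supports
relative $K$-theory \emph{is} homotopy invariant. This gives the weight of the
fundamental class and identifies it with a symbol.

Second, a relation is given by a curve $C$ with a divisor $E$ and functions
$f_0,\dots,f_n$. In the localization sequence of the \emph{pair} $(C;E)$ we
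remove the points of $E$ along with the zeros and poles. The boundary of
$\{f_0,\dots,f_n\}$ is then computed in one discrete valuation ring at a time.
If $1-f_0$ has valuation $r>0$ in such a ring, the Steinberg relation gives
\[
r^n\{f_0,f_1,\dots,f_n\}=\{f_0,u_1,\dots,u_n\},\qquad
u_i=f_i^{\,r}(1-f_0)^{-v(f_i)},
\]
and the $u_i$ are units. The right-hand side vanishes modulo $1-f_0$, because
its first entry becomes $1$. For $\Mssup$ this is the entire local analysis,
and for $M_\Sigma$ one more identity is needed. All curves are handled at once.
We use no $K$-theory classes of $1$-cycles, no vanishing of weights, no
semi-local rings and no doubling.

The same formula controls the denominators. This settles a question left open
in \cite[Remark 3.1]{Bi}, and as far as we know the answer is new.

\begin{corintro}[see Corollary \ref{cor:integral} and Example \ref{exm:p}]
\label{cor:intro}
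If $k$ has characteristic zero, the fundamental class induces a map
$\CH^{d+n}(\Xb|D,n)_M\to K_n(\Xb;D)$ with integral coefficients. In
characteristic $p>0$ this can fail, but it holds for $p$ times the fundamental
class.
\end{corintro}

Several ingredients come from earlier work.
\begin{enumerate}
\item The delooping in \ref{ssec:deloop} is Binda's. It is needed to define
the map, and we include its short proof.
\item Describing the class by a symbol, and checking the relations on the
normalized curve, is the strategy of \cite{GK}. For a point it goes back to
Totaro \cite{To}. R\"ulling and Saito \cite{RS} work point by point in a
similar way, with the Cousin complex of a relative Milnor $K$-sheaf.
\item The two identities in \ref{ssec:lifting} are of a kind familiar from the
unit filtration on the Milnor $K$-groups of a discretely valued field; see
\cite[\S4]{BlK} and \cite[\S2]{RS}.
\end{enumerate}
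No result of \cite{Bi} or \cite{GK} is used in the proofs.

\subsection{}
Section \ref{sec:cycles} writes out the generators and relations of the Chow
group. Section \ref{sec:K} lists the standard facts on $K$-theory that we use
and sets up the delooping. Section \ref{sec:class} contains the proofs. That of
Theorem \ref{thm:intro} is complete at the end of \ref{ssec:lifting}.

\subsection*{Notations}
We keep $k$, $\Xb$, $D$ and $d$ as in Theorem \ref{thm:intro}, and put
$X=\Xb\setminus D$. Products are taken over $k$. We write $\cub=\mathbb P^1$,
with coordinate $y$, and $\square=\mathbb P^1\setminus\{1\}$. All schemes are
Noetherian and separated, with an ample line bundle.

\section{A reminder on zero-cycles with modulus}\label{sec:cycles}

We unwind the definitions of \cite{BS} and \cite[\S1]{Bi} in the range
$(d+n,n)$.

\subsection{Generators}
The faces of $\square^n$ are obtained by setting some coordinates equal to $0$
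or $\infty$. The group $z^{d+n}(\Xb|D,n)$ is free on the closed points of
$X\times(\square\setminus\{0,\infty\})^n$. Let $L/k$ be a finite extension, let
$\xi\in X(L)$, and let $a_1,\dots,a_n\in L\setminus\{0,1\}$. If $P$ is the
closed point underlying $(\xi,a_1,\dots,a_n)$, we put
\[
[\xi;a_1,\dots,a_n]=[L:k(P)]\cdot P\ \in\ z^{d+n}(\Xb|D,n).
\]

\subsection{Moduli conditions and relations}\label{ssec:relations}
Let $Z\subset X\times\square^{n+1}$ be an integral closed curve that meets the
faces properly. This means that it lies in no face of codimension one and
misses those of codimension two. Let $C$ be the normalization of its closure in
$\Xb\times\cub^{n+1}$. The projections give a projective morphism
$\pi\colon C\to\Xb$ and functions $f_0,\dots,f_n\in k(C)\setminus\{0,1\}$.
Write $E=\pi^*D=\sum_x m_x\,x$.

For a discrete valuation $v$, the \emph{level} of an element $f\neq0,1$ is
$\lambda(f)=\max\{0,v(1-f)\}$. We write $v_x$ and $\lambda_x$ for the valuation
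and the level at a closed point $x\in C$. Thus $\lambda_x(f_i)$ is the
multiplicity of $x$ in the divisor $\{f_i=1\}$, and the two modulus conditions
read as follows.
\begin{itemize}
\item[] $\Mssup$: there is an $i$ such that $\lambda_x(f_i)\ge m_x$ for all $x$.
\item[] $M_\Sigma$: one has $\sum_i\lambda_x(f_i)\ge m_x$ for all $x$.
\end{itemize}
The first implies the second. The group $\CH^{d+n}(\Xb|D,n)_M$ is the quotient
of $z^{d+n}(\Xb|D,n)$ by the boundaries $\partial Z$ of the curves that satisfy
$M$.

Let $C^\circ\subset C$ be the open set where no $f_i$ takes the value $1$.
Under either condition $C^\circ$ misses $E$, so it is the normalization of $Z$.
Intersection multiplicities with the faces can be computed on the normalization
\cite[Example 1.2.3]{Fu}, which gives
\begin{equation}\label{eq:boundary}
\partial Z=\sum_{x\in C^\circ}\ \sum_{i\,:\,v_x(f_i)\ne0}(-1)^i\,v_x(f_i)\,
\bigl[\pi|_x;\,f_0(x),\dots,\widehat{f_i(x)},\dots,f_n(x)\bigr].
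\end{equation}
Each inner sum has at most one term, because $Z$ misses the faces of
codimension two.

\section{Relative $K$-theory and its deloopings}\label{sec:K}

\subsection{Standard facts}
Let $\K$ be the non-connective $K$-theory of perfect complexes \cite{TT}. (The
connective theory gives the same groups $K_n(\Xb;D)$ for $n\geq0$.) For a
closed subscheme $Y'\subset Y$ and a closed subset $W\subset Y$, let
$\K^W(Y;Y')$ be the homotopy fiber of $\K^W(Y)\to\K^{W\cap Y'}(Y')$, where
superscripts denote supports. It equals $\K^W(Y)$ if $W$ misses $Y'$. Iterating
the fiber defines $\K^W(Y;Y_1,\dots,Y_s)$.

\begin{enumerate}
\item[(K1)] \emph{Localization, excision and d\'evissage}
(\cite[7.1, 7.4]{TT}, \cite[\S\S5, 7]{Qu}). There is a natural fiber sequence
\[
\K^W(Y;Y')\to\K(Y;Y')\to\K(Y\setminus W;Y'\setminus W).
\]
If $W$ is a finite set of closed points, the first term is
$\bigoplus_{w\in W}\K^w(Y;Y')$. The summand at $w$ is unchanged on restricting
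to $\Spec\cO_{Y,w}$. If $Y$ is regular and $w\notin Y'$, push-forward
identifies this summand with $\K(k(w))$.

\item[(K2)] \emph{Symbols} (\cite[III.5, IV.1, V.6]{We}). For units $u_i$ on
$Y$, let $\{u_1,\dots,u_n\}\in K_n(Y)$ be the product of their classes in
$K_1(Y)$. Symbols are natural, multilinear and skew-symmetric. In a field they
satisfy the Steinberg relation $\{u,1-u\}=0$. For a discrete valuation ring,
the boundary map of the localization sequence, with the appropriate sign
convention, sends $\{f,u_1,\dots,u_n\}$ to $v(f)\{\bar u_1,\dots,\bar u_n\}$
when the $u_i$ are units.

\item[(K3)] \emph{Push-forward} (\cite[3.16, 3.18]{TT}). Projective morphisms
of finite Tor-dimension have push-forwards on perfect complexes, compatible
with composition and with Tor-independent base change. Consider a projective
morphism $\pi\colon Y\to\Xb$, with $Y$ integral and $\pi(Y)\not\subset D$. It
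has finite Tor-dimension since $\Xb$ is regular. It is Tor-independent of $D$
since a local equation of $D$ is a non-zero-divisor on $Y$. Hence it induces
$\pi_*\colon\K(Y;\pi^*D)\to\K(\Xb;D)$.

\item[(K4)] \emph{The affine and the projective line}
(\cite[\S7]{Qu}, \cite[4.1, 7.3]{TT}). If $Y$ is regular, pull-back
$\K(Y)\to\K(Y\times\square)$ is an equivalence. For any $Y$, pull-back and
push-forward along the section $1$ give an equivalence
$(\mathrm{pr}^*,1_*)\colon\K(Y)\oplus\K(Y)\to\K(Y\times\cub)$. This is the
projective bundle formula in the basis $[\cO]$, $[\cO]-[\cO(-1)]$. By (K1),
both statements hold with supports in a closed subset of $Y$.

\item[(K5)] \emph{Adams operations} (\cite[Corollary 5.6]{Le2},
\cite[\S\S4--5]{GS}). Fix an integer $\ell>1$. The groups
$K_n^W(Y;Y_1,\dots,Y_s)_\Q$, for $n\geq 0$, carry an operation $\psi^\ell$. It
is natural in $(Y;Y_1,\dots,Y_s;W)$ and commutes with the maps in the long
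exact relativization sequences. For a closed point $P$ of codimension $q$ on a
regular scheme $Y$, one has $\psi^\ell[\cO_P]=\ell^q[\cO_P]$ in $K_0^P(Y)_\Q$.
\end{enumerate}
The superscript $(q)$ denotes the generalized eigenspace of $\psi^\ell$ for the
eigenvalue $\ell^q$.

\subsection{The closed box and the open box}\label{ssec:deloop}
Let $\xi\in X(L)$ be as in Section \ref{sec:cycles}, with image the closed
point $z$. Consider three functors of a smooth $k$-scheme $T$:
\[
G_L(T)=\K(T_L),\qquad G_z(T)=\K^{z\times T}(\Xb\times T),\qquad
G(T)=\K(\Xb\times T;D\times T).
\]
There are maps $G_L\to G_z\to G$. The first is push-forward along
$\xi\times\mathrm{id}$. The second forgets the support, using $z\notin D$. By
(K3), they commute with pull-backs and push-forwards in $T$. By (K4), the
functors $G_L$ and $G_z$ are homotopy invariant, and so is $G$ if
$D=\emptyset$.

Let $H$ be one of the three functors, and let $j\colon\square\to\cub$ be the
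inclusion. Since $j^*1_*=0$, we have maps
\[
H(T)\xrightarrow{\mathrm{pr}^*}
\hocof\bigl(H(T)\xrightarrow{1_*}H(T\times\cub)\bigr)
\xrightarrow{j^*}H(T\times\square)
\xrightarrow{(0^*,\infty^*)}H(T)\oplus H(T).
\]
The first is an equivalence by (K4). The composite is the diagonal, whose fiber
we identify with $\Omega H(T)$ using the summand of the face $0$. Take the
fibers of the maps from each of the first three terms to the last. Doing this
successively in $n$ variables, we obtain maps
\begin{equation}\label{eq:deloop}
\Omega^nH(\Spec k)\xrightarrow[\ \sim\ ]{b}H(\cub^n;\partial/1)
\xrightarrow{\ j^*\ }H(\square^n;\partial),
\end{equation}
natural in $H$. The last term is the theory relative to all the faces of the
open box. The middle term is the theory relative to the faces of the closed
box, modulo the divisors $y_i=1$. For $H=G$, the equivalence $b$ is the model
of \cite[\S2.2]{Bi}.

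Put $e=j^*b$. By construction, $e$ is a composite of $n$ boundary maps of
relativization sequences. If $H$ is homotopy invariant, then $e$ is an
equivalence and $b^{-1}=e^{-1}j^*$.

\section{The cycle class of a higher $0$-cycle with modulus}\label{sec:class}

\subsection{Classes of points}
A generator $P$ of $z^{d+n}(\Xb|D,n)$ misses $D\times\cub^n$ and all the proper
faces. So $[\cO_P]\in K_0^P(\Xb\times\cub^n)$ defines an element of
$\pi_0G(\cub^n;\partial/1)$, which we denote in the same way.

\begin{df}
The \emph{fundamental class} of $P$ is $\cyc(P)=b^{-1}[\cO_P]\in K_n(\Xb;D)$.
We extend $\cyc$ linearly to $z^{d+n}(\Xb|D,n)$.
\end{df}

After tensoring with $\Q$, this is the map \cite[(3.2)]{Bi}. For $D=\emptyset$,
the Bloch--Levine class of $P$ is by definition $e^{-1}$ applied to the class
of $\cO_P$ on the open box. As in \cite{Bi}, we take that construction in its
cubical form \cite[\S\S2--3]{Le1}, with the same orientation of the box.

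\begin{prop}\label{prop:weight}
Rationally, $\cyc(P)$ lies in $K_n(\Xb;D)^{(d+n)}$. For $D=\emptyset$ it is the
Bloch--Levine class.
\end{prop}

\begin{proof}
The second assertion is the equality $b^{-1}=e^{-1}j^*$ for $H=G$. For general
$D$, let $z\in X$ be the image of $P$. The class $[\cO_P]$ comes from $G_z$,
for which that equality always holds. Hence $\cyc(P)$ is the image of $[\cO_P]$
under
\begin{equation}\label{eq:support}
K_0^P(\Xb\times\square^n)\to
K_0^{z\times\square^n}(\Xb\times\square^n;\partial)
\xrightarrow{e^{-1}}K_n^z(\Xb)=K_n^z(\Xb;D)\to K_n(\Xb;D).
\end{equation}
By (K5), these maps commute with $\psi^\ell$, and
$\psi^\ell[\cO_P]=\ell^{d+n}[\cO_P]$.
\end{proof}

\begin{prop}\label{prop:symbol}
There is a sign $\varepsilon_n$, depending only on $n$, such that
\[
\cyc[\xi;a_1,\dots,a_n]=\varepsilon_n\,\xi_*\{a_1,\dots,a_n\}
\quad\text{in }K_n(\Xb;D).
\]
\end{prop}

\begin{proof}
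Let $a$ be the rational point $(a_1,\dots,a_n)$ of $\square^n_L$. The map
$G_L\to G_z$ commutes with $e$ and sends $[\cO_a]$ to $[L:k(P)]\cdot[\cO_P]$.
By \eqref{eq:support}, it suffices to prove that
$[\cO_a]=\varepsilon_n\,e\{a_1,\dots,a_n\}$ in $K_0(\square_L^n;\partial)$.

This is clear for $n=0$. For $n=1$, consider the map of fiber sequences
\begin{equation}\label{eq:compare}
\vcenter{\xymatrix{
\K^a(\square_L)\ar[r]\ar[d]&\K(\square_L)\ar[r]\ar@{=}[d]&
\K(\square_L\setminus a)\ar[d]^{(0^*,\infty^*)}\\
\K(\square_L;\partial)\ar[r]&\K(\square_L)\ar[r]&\K(L)\oplus\K(L).
}}
\end{equation}
The function $h=(y-a)/(y-1)$ has divisor $a$ on $\square_L$, so the boundary of
$\{h\}$ in the top row is $[\cO_a]$. Since $h(0)=a$ and $h(\infty)=1$,
naturality of the boundary gives $[\cO_a]=\varepsilon_1\,e\{a\}$, where
$\varepsilon_1$ depends only on the sign conventions.

For general $n$, use the external product
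$K_0(\square_L;\partial)^{\otimes n}\to K_0(\square_L^n;\partial)$. It sends
$\bigotimes_i[\cO_{a_i}]$ to $[\cO_a]$. Boundary maps commute with external
products up to a sign that depends only on the degrees. So it sends
$\bigotimes_i e\{a_i\}$ to $\pm e\{a_1,\dots,a_n\}$, with a sign that depends
only on $n$.
\end{proof}

\subsection{Using the modulus condition: relations from curves}
Let $R$ be a discrete valuation ring with maximal ideal $\fm$ and fraction
field $F$. For $m\ge0$, let $N^m\subset K_{n+1}(F)$ be the image of the
relative group $K_{n+1}(R;R/\fm^m)$. Equivalently, $N^m$ is the image of the
kernel of $K_{n+1}(R)\to K_{n+1}(R/\fm^m)$. These subgroups decrease with $m$.
We need the following lemma, whose proof is given in \ref{ssec:lifting}.

\begin{lem}\label{lem:lift}
Let $f_0,\dots,f_n\in F\setminus\{0,1\}$ satisfy $\sum_i\lambda(f_i)\ge m\ge1$.
Then a non-zero multiple of $\{f_0,\dots,f_n\}$ lies in $N^m$.
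\end{lem}

\begin{thm}\label{thm:main}
For $M\in\{\Mssup,M_\Sigma\}$, the fundamental class induces a homomorphism
\[
\cyc\colon\CH^{d+n}(\Xb|D,n)_{M,\Q}\to K_n(\Xb;D)^{(d+n)},
\]
which is the Bloch--Levine map when $D=\emptyset$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:weight}, it remains to show that $\cyc(\partial Z)$ is
torsion for every curve $Z$ as in \ref{ssec:relations} that satisfies $M$. Let
$S\subset C$ be the finite set where some $f_i$ takes one of the values
$0,1,\infty$. It contains $C\setminus C^\circ$, hence the support of $E$. So
the localization sequence (K1) of the pair $(C;E)$ reads
\begin{equation}\label{eq:loc}
K_{n+1}(C\setminus S)\xrightarrow{(\delta_x)}
\bigoplus_{x\in S}K_n^x(C;E)\longrightarrow K_n(C;E).
\end{equation}
By excision, $\delta_x$ is restriction to $k(C)$ followed by the boundary map
of the exact sequence
\[
K_{n+1}(\cO_{C,x};\cO_{C,x}/\fm_x^{m_x})\to K_{n+1}(k(C))\to K_n^x(C;E).
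\]
The kernel of this boundary map is the group $N^{m_x}$ of the ring $\cO_{C,x}$.
We compute $\delta_x$ on $\alpha=\{f_0,\dots,f_n\}\in K_{n+1}(C\setminus S)$.

If $x\in S\setminus C^\circ$, some $f_i$ has positive level at $x$. With the
modulus condition, this gives $\sum_i\lambda_x(f_i)\ge\max\{m_x,1\}$. By Lemma
\ref{lem:lift}, $\delta_x\alpha$ is torsion.

If $x\in S\cap C^\circ$, then $x\notin E$, so $K_n^x(C;E)=K_n(k(x))$. Exactly
one $f_i$ is not a unit at $x$, and (K2) gives
\[
\delta_x\alpha=(-1)^i\,v_x(f_i)\,\{f_0(x),\dots,\widehat{f_i(x)},\dots,f_n(x)\}.
\]

By \eqref{eq:loc}, the images of all the $\delta_x\alpha$ in $K_n(C;E)$ add up
to zero. Apply the map $\pi_*\colon K_n(C;E)\to K_n(\Xb;D)$ of (K3). By
\eqref{eq:boundary} and Proposition \ref{prop:symbol}, the points of
$S\cap C^\circ$ contribute $\varepsilon_n\cyc(\partial Z)$. Therefore
\begin{equation}\label{eq:reciprocity}
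\varepsilon_n\cyc(\partial Z)=-\sum_{x\in S\setminus C^\circ}\pi_*(\delta_x\alpha),
\end{equation}
which is torsion.
\end{proof}

\subsection{Lifting symbols}\label{ssec:lifting}

\begin{proof}[Proof of Lemma \ref{lem:lift}]
Suppose first that a single entry has level $r\ge m$. This is the only case
needed for $\Mssup$. By skew-symmetry we may take that entry to be $f_0$. For
$i\ge1$, the element $u_i=f_i^{\,r}(1-f_0)^{-v(f_i)}$ has valuation $0$. A
symbol containing both $f_0$ and $1-f_0$ vanishes, so
\begin{equation}\label{eq:steinberg}
r^n\{f_0,f_1,\dots,f_n\}=\{f_0,u_1,\dots,u_n\}\quad\text{in }K_{n+1}(F).
\end{equation}
The symbol on the right is defined in $K_{n+1}(R)$. It vanishes in
$K_{n+1}(R/\fm^m)$, because $f_0\equiv1\bmod\fm^m$. So it lies in $N^m$.

In general, suppose that two entries $f,g$ have positive levels, and put
\[
w=(1-f)g,\qquad h=1+(1-f)(1-g)/f .
\]
Then $w,h\neq 0,1$, and we have $\lambda(w)=0$ and
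$\lambda(h)=\lambda(f)+\lambda(g)$. Since $fh+w=1$,
\[
0=\{fh,w\}=\{f,1-f\}+\{f,g\}+\{h,w\},\qquad\text{that is,}\qquad
\{f,g\}=\{w,h\}.
\]
Replacing $(f,g)$ by $(w,h)$ preserves the symbol and the sum of the levels,
and lowers the number of entries of positive level. Repeating this brings us to
the first case.
\end{proof}

\subsection{Integral coefficients}
We end by determining which denominators are needed.

\begin{cor}\label{cor:integral}
If $k$ has characteristic zero, then
$\cyc\colon z^{d+n}(\Xb|D,n)\to K_n(\Xb;D)$ factors through
$\CH^{d+n}(\Xb|D,n)_M$. If $k$ has characteristic $p>0$, then $p\cdot\cyc$
does.
\end{cor}

\begin{proof}
By \eqref{eq:reciprocity}, it is enough to show that the multiple in Lemma
\ref{lem:lift} can be taken to be $1$, respectively $p$, when $R$ contains $k$.
Put $U^r=1+\fm^r$. As in the proof of the lemma, we may assume $f_0\in U^m$.
Consider the homomorphism
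\[
\varphi\colon U^m\to K_{n+1}(F)/N^m,\qquad f\mapsto\{f,f_1,\dots,f_n\}.
\]
For $r\ge m$, the elements of level exactly $r$ generate $U^r$, as they form
the complement of a proper subgroup. So $r^n\varphi(U^r)=0$ by
\eqref{eq:steinberg}. In particular $\varphi(U^{m+1})$ is killed by both $m^n$
and $(m+1)^n$, and is zero. The image of $\varphi$ is therefore a quotient of
the additive group of the $k$-vector space $\fm^m/\fm^{m+1}\cong U^m/U^{m+1}$.
In characteristic $p$ it is killed by $p$. In characteristic zero it is
divisible and killed by $m^n$, hence zero.
\end{proof}

Gupta and Krishna \cite[\S1.1]{GK} expected that in general there is no
integral map with the modulus unchanged. The following example confirms this in
positive characteristic.

\begin{exm}\label{exm:p}
Let $k=\mathbb F_p(a)$ with $a$ transcendental, $\Xb=\Spec k[t]$,
$D=\{t^p=0\}$ and $n=1$. The functions $f_0=1-at^p$ and $f_1=t$ on $C=\Xb$
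define a curve $Z$ that satisfies $\Mssup$. We show that
$\cyc(\partial Z)\neq0$.

Let $x$ be the unique zero of $f_0$. The symbol $\{f_0,t\}$ has trivial
boundary at $t=0$, so it extends to a class $\beta\in K_2(\Xb\setminus x)$. The
boundary of $\beta$ at $x$ is $\{t(x)\}$. Compare the localization sequence of
$x$ with the relativization sequence of $D$, as in \eqref{eq:compare}. With
Proposition \ref{prop:symbol}, this shows that $\pm\cyc(\partial Z)$ is the
image of $\beta|_D$ under $K_2(D)\to K_1(\Xb;D)$. If it were zero, then
$\beta|_D$ would come from $K_2(k[t])=K_2(k)$.

For a local ring $A$ with infinite residue field, $K_2(A)$ is presented by
symbols, with bilinearity and the Steinberg relation \cite{vdK}. So there is a
natural map $\dlog\colon K_2(A)\to\Omega^2_A$ to the absolute $2$-forms. For
$A=k[t]_{(t)}$ and for $A=k[t]/(t^p)$, the module $\Omega^2_A$ is free on
$da\wedge dt$. Computing in $k(t)$, we find
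$\dlog\beta=-f_0^{-1}t^{p-1}\,da\wedge dt$. This form is non-zero on $D$,
whereas $\Omega^2_k=0$. So $\beta|_D$ does not come from $K_2(k)$.
\end{exm}

\end{document}
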